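\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{Known}{Theorem}
\renewcommand{\theKnown}{\Alph{Known}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title[The $3k-4$ theorem with few translates]{The $3k-4$ theorem with few translates:\\ thresholds and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many translates of $A$ by elements of $B$ are needed to replace the sumset $A+B$ in Freiman's $3k-4$ theorem, with no loss in the length of the progression containing $B$. A bounded number suffices when the doubling is below $5/2$, and this threshold is best possible. Above it we find the order of magnitude of the number required, which grows from $\log |B|$ to $\sqrt{|B|}$.
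\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be finite sets of integers, with $|A|\ge |B|=n\ge 3$. Their {\em sumset}
$$
A+B=\{a+b \mid a\in A,\ b\in B\}
$$
has at least $|A|+n-1$ elements. For a non-empty subset $X$ of $B$, we define its {\em excess} by
$$
e(X)=|A+X|-(|A|+n-1).
$$
We write $h(B)$ for the number of {\em holes} of $B$, that is, the least value of $|Q\setminus B|$ over the arithmetic progressions $Q$ containing $B$.

The basic inverse theorem in the integers is Freiman's $3k-4$ theorem \cite{F}. Its version for distinct summands comes from the work of Freiman, Lev and Smeliansky \cite{LS} and Stanchescu \cite{St}. It contains the following statement (see \cite[Theorem 1.1]{G2}).

\begin{Known}\label{freiman}
If $e(B)\le n-3$, then $h(B)\le e(B)$.
\end{Known}

The set $A+B$ is a union of $n$ translates of $A$. Bollob\'as, Leader and Tiba \cite{BLT1} discovered that some classical bounds are already attained by very few of them. Put
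$$
e_c(A,B)=\max\{e(X)\mid X\subseteq B,\ 1\le |X|\le c\}.
$$
They proved that $e_3(A,B)\ge 0$. Direct results of this kind modulo a prime, in compact groups and in higher dimension can be found in \cite{BLT1}, \cite{FLPZ} and \cite{JM}.

Less is known about the inverse problem. In \cite{BLT2}, the same three authors showed that if $|A|=|B|=n$ and $e_4(A,B)$ is at most a small multiple of $n$, then $A$ and $B$ are close to arithmetic progressions. This concerns doubling slightly above $2$, while Theorem \ref{freiman} reaches doubling $3$. The robust versions of Freiman's theorem due to Shao and Xu \cite{SX} and Shao \cite{Sh} allow larger doubling. They deal with almost all pairs in $A\times B$, and their conclusions carry an error proportional to $n$.

This leaves open the following question. In what part of its range does Theorem \ref{freiman} remain true with boundedly many translates, and how many are needed in the rest? For integers $0\le r\le n-3$, let $c(n,r)$ be the least positive integer $c$ such that
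$$
e_c(A,B)\le r \quad\Longrightarrow\quad h(B)\le r
$$
whenever $|A|\ge |B|=n$. Theorem \ref{freiman} says that $c(n,r)\le n$. Our purpose is to determine how $c(n,r)$ grows.

\section{Main results and plan of the paper}

Our first result gives the exact conclusion of Theorem \ref{freiman} from boundedly many translates, for any doubling below $5/2$.

\begin{Thm}\label{bounded}
Let $0<\eps\le 1/2$ and $0\le r\le n-3$. If $r\le (1/2-\eps)n$, then
$$
c(n,r)\le 1400/\eps .
$$
\end{Thm}

The constant $1/2$ cannot be increased, even when the two summands are equal.

\begin{Thm}\label{equal}
Let $0<\eps<1/2$. There is $\kappa>0$ such that, for all large $n$ and all $r$ with $(1/2+\eps)n\le r\le n-3$, some set $A$ of $n$ integers satisfies $h(A)=r+1$ and
$$
|A+X|\le 2n-1+r
$$
for every $X\subseteq A$ with $|X|\le \kappa\log n$.
\end{Thm}

Above this threshold we obtain matching bounds, up to the very end of Freiman's range.

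\begin{Thm}\label{order}
Let $0\le r\le n-3$ and put $q=\max\{n-r,\sqrt n\}$. Then the following statements hold:
\begin{itemize}
\item[(i)] for an absolute constant $K$,
$$
c(n,r)\le K\,\frac nq\log\frac{2q^2}{n},
$$
and in all cases $c(n,r)\le 60\sqrt n+15$;
\item[(ii)] for each $\eps>0$ there is $\kappa>0$ such that, if $r\ge (1/2+\eps)n$, then
$$
c(n,r)\ge \kappa\,\frac nq\log\frac{2q^2}{n}.
$$
\end{itemize}
\end{Thm}

The examples proving (ii) have $|A|=|B|$. Theorems \ref{bounded} and \ref{order} have the following immediate consequence.

\begin{cor}
Fix $0\le\theta<1$ and let $n\to\infty$. Then $c(n,\lfloor\theta n\rfloor)$ is bounded if $\theta<1/2$, and has order $\log n$ if $\theta>1/2$. Moreover, $c(n,n-3)$ has order $\sqrt n$.
\end{cor}

We have not optimized the constants, and we do not determine the order of $c(n,r)$ when $r/n$ tends to $1/2$.

Few translates cannot force the whole of $A$ into a short progression. Indeed, if $B=\{0,\dots,n-1\}$ and $A=\{0,\dots,n-2,N\}$, then $e_c(A,B)<c$ however large $N$ is. We therefore let $h(A,B)$ be the least $s$ for which there are arithmetic progressions $P$ and $Q$ with the same difference, satisfying
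$$
|A\,\triangle\, P|\le s,\qquad B\subseteq Q,\qquad |Q\setminus B|\le s .
$$
Clearly $h(A,B)\ge h(B)$. If a small error is allowed, boundedly many translates control this quantity for any doubling below $3$.

\begin{Thm}\label{approx}
For every integer $c\ge 4$,
$$
e_c(A,B)\ge \min\{h(A,B),n\}-12\left\lceil \frac{48n}{c-3}\right\rceil .
$$
\end{Thm}

Section \ref{lemmas} contains two general lemmas. In Section \ref{stable} we study unions of translates which no further translate enlarges by much, and we prove Theorem \ref{approx}. The error term is removed in Sections \ref{upper} and \ref{below}. The examples are constructed in Section \ref{examples}.

Throughout, $[x,y]$ denotes the set of integers between $x$ and $y$ inclusive. Besides Theorem \ref{freiman}, we use two known results. The first is Kneser's theorem \cite{K}. The second is a part of Grynkiewicz's extension of Pollard's theorem \cite{G1}. In both, $U$ and $V$ are finite non-empty subsets of an abelian group $G$.

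\begin{Known}\label{kneser}
If $H$ is the stabilizer of $U+V$, then
$$
|U+V|\ge |U+H|+|V+H|-|H|.
$$
\end{Known}

\begin{Known}\label{pollard}
Let $t\ge 1$ be an integer with $|U|,|V|\ge t$, and let $\nu(x)$ be the number of pairs in $U\times V$ with sum $x$. Then one of the following holds:
\begin{itemize}
\item[(i)] $\sum_{x\in G}\min\{t,\nu(x)\}\ge t|U|+t|V|-2t^2+1$,
\item[(ii)] there are $U^*\subseteq U$ and $V^*\subseteq V$ with $|U\setminus U^*|+|V\setminus V^*|\le t-1$, such that $\nu(x)\ge t$ for all $x\in U^*+V^*$.
\end{itemize}
\end{Known}

\section{Reduction modulo the diameter: two general lemmas}\label{lemmas}

The first lemma refines a count used in \cite{LS} and \cite{BLT1}. In it we allow $A$ to contain rational numbers, since we shall later rescale our sets. Suppose that $\{0,l\}\subseteq X\subseteq B\subseteq[0,l]$. By a {\em class} we mean a residue class of integers modulo $l$. Let $M(X)$ be the number of classes which do not meet $A+X$. Let $E(X)$ be the number of $x\in[0,l-1]\setminus A$ such that both $x$ and $x+l$ belong to $A+X$.

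\begin{Lemma}\label{count}
With this notation,
$$
|A+X|\ge |A|+l-M(X)+E(X).
$$
\end{Lemma}

\begin{proof}
Write $Y=A+X$, so that $A\subseteq Y$. If a class $\xi$ meets $Y$, then $|Y\cap\xi|\ge|A\cap\xi|+1$. This is clear if $A\cap\xi$ is empty, and otherwise $l+\max(A\cap\xi)$ lies in $Y\setminus A$.

Suppose that $\xi$ contains an integer $x$ counted by $E(X)$, and put $Z=(A\cap\xi)\cup\{x\}$. Then $Z\cup(Z+l)\subseteq Y$, so $|Y\cap\xi|\ge |Z|+1=|A\cap\xi|+2$. Distinct such $x$ lie in distinct classes, and the lemma follows by summation.
\end{proof}

The second lemma is a robust form of the Lev--Smeliansky inequality. The proof follows the scheme of \cite{LS}, as does that of \cite{SX}, with Theorem \ref{pollard} as the input modulo the diameter.

\begin{Lemma}\label{robust}
Let $t\ge1$ be an integer. Let $U,V\subseteq[0,L]$ satisfy $\{0,L\}\subseteq U$, $0\in V$, $\gcd(U\cup V)=1$ and $|U|,|V|>t$. Let $Y$ be a finite set of integers, and call $(u,v)\in U\times V$ bad if $u+v\notin Y$. Suppose that there are at most $t^2$ bad pairs, and at most $t$ with any given first or second coordinate. Then
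$$
|Y|\ge \min\bigl\{L+|V|,\ |U|+|V|+\min\{|U|,|V|\}\bigr\}-9t .
$$
\end{Lemma}

\begin{proof}
Let $U_1\subseteq U$ and $V_1\subseteq V$ be non-empty. The sets $\min U_1+V_1$ and $U_1+\max V_1$ have exactly one common element, so
\begin{equation}\label{chain}
|Y\cap(U_1+V_1)|\ge |U_1|+|V_1|-3t .
\end{equation}

Suppose first that $\gcd(U)>1$. Split $V$ into the set $V_1$ of its elements divisible by $\gcd(U)$ and the rest $V_2$. Both parts are non-empty, and $U+V_1$ is disjoint from $U+V_2$. By \eqref{chain} we get $|Y|\ge 2|U|+|V|-6t$, as required.

So assume that $\gcd(U)=1$, and denote by a bar the reduction to $G=\Z/L\Z$. Then $\overline U$ generates $G$, $|\overline U|=|U|-1$ and $|\overline V|\ge|V|-1$. At most $t^2$ pairs in $\overline U\times\overline V$ have their sum outside $\overline Y$. Call an element of $G$ {\em double} if at least two elements of $Y$ reduce to it. Since $0,L\in U$, all but at most $2t$ elements of $\overline V$ are double. In particular,
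\begin{equation}\label{lift}
|Y|\ge|\overline Y|+|V|-3t .
\end{equation}

Apply Theorem \ref{pollard} to $\overline U$ and $\overline V$. The sum in (i) is at most $t|\overline Y|+t^2$. Hence, if (i) holds, then $|\overline Y|\ge|U|+|V|-5t$, and \eqref{lift} gives the result.

Suppose then that (ii) holds. Put $\Sigma=U^*+V^*$ and let $H$ be its stabilizer. We have $|\Sigma\setminus\overline Y|\le t$. If $\Sigma=G$, then \eqref{lift} gives $|Y|\ge L+|V|-4t$. We may therefore assume that $\Sigma\ne G$, and so $H\neq G$. Since
$$
|U^*|+2|V^*|\ge|U|+2|V|-3t,
$$
it is enough to prove that
\begin{equation}\label{goal}
|Y|\ge|U^*|+2|V^*|-6t .
\end{equation}
We distinguish two cases.
\medskip

\noindent Case 1: $\Sigma\not\subseteq V^*+H$.

Choose $\alpha\in U^*$ and $\beta\in V^*$ with $\alpha+\beta\notin V^*+H$. Let $U_1$ and $V_1$ consist of the elements of $U$ and $V$ lying above $\alpha+H$ and $\beta+H$, respectively. By \eqref{chain}, at least $|U_1|+|V_1|-3t$ elements of $Y$ lie above the coset $\alpha+\beta+H$. This coset does not meet $V^*$, so at least
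$$
(|\Sigma|-|H|-t)+(|V^*|-2t)
$$
elements of $Y$ lie above its complement. Now $|U^*+H|\ge|U^*|+|H|-|U_1|$, and similarly for $V^*$. Thus Theorem \ref{kneser} yields
$$
|\Sigma|\ge|U^*|+|V^*|+|H|-|U_1|-|V_1|,
$$
and \eqref{goal} follows.
\medskip

\noindent Case 2: $\Sigma\subseteq V^*+H$.

For each $\alpha\in U^*$ we have $\alpha+V^*+H\subseteq\Sigma\subseteq V^*+H$. Hence $\Sigma=V^*+H$ and $U^*\subseteq H$. Since $\overline U$ generates $G$, some $u\in U$ has $\overline u\notin H$. There is then $\beta\in V^*$ such that $\overline u+\beta+H$ is disjoint from $\Sigma$. Let $V_1$ consist of the elements of $V$ lying above $\beta+H$. The set $u+V_1$ provides at least $|V_1|-t$ elements of $Y$ above the complement of $\Sigma$. Above $\Sigma$ there are at least $(|\Sigma|-t)+(|V^*|-2t)$ elements of $Y$. Finally,
$$
|\Sigma|\ge|V^*|+|H|-|V_1|\ge|V^*|+|U^*|-|V_1|,
$$
and \eqref{goal} follows again.
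\end{proof}

\section{Stable sets of translates: proof of Theorem \ref{approx}}\label{stable}

Let $t$ be a positive integer. We say that $X\subseteq B$ is {\em $t$-stable} if it contains $\min B$ and $\max B$, and
$$
|(A+b)\setminus(A+X)|\le t^2/n\qquad\text{for all } b\in B.
$$
By a {\em normalization} we mean replacing $A$ by $(A-a_0)/d$, and $B$ and its subsets by their images under $b\mapsto(b-\min B)/d$. Here $a_0$ and $d\ge1$ are integers. This changes no excess.

\begin{Proposition}\label{structure}
Let $X$ be $t$-stable and suppose that $e=e(X)\le n-12t$. After a normalization, $B$ is a set of integers with $\{0,l\}\subseteq B\subseteq[0,l]$, and the following statements hold:
\begin{itemize}
\item[(i)] for some $L\ge l$ we have $|A\setminus[0,L]|<t$ and $|[0,L]\setminus A|<e+11t$,
\item[(ii)] every class modulo $l$ meets $A+b$ for at least $n-e-11t\ge t$ elements $b\in B$,
\item[(iii)] $M(X)\le t$ and $h(B)\le l+1-n\le e+t$.
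\end{itemize}
\end{Proposition}

\begin{proof}
Since $e\ge1-n$, the hypothesis implies $n>6t$. Call $(a,b)\in A\times B$ bad if $a+b\notin A+X$. Each $b$ occurs in at most $t^2/n\le t$ bad pairs, so there are at most $t^2$ of them. Let $A'$ be the set of elements of $A$ occurring in at most $t$ bad pairs. Then $|A\setminus A'|\le t-1$.

Normalize with $a_0=\min A'$ and with $d$ the greatest common divisor of $(A'-a_0)\cup(B-\min B)$. Put $L=\max(A'\cup B)$. Let $U$ be one of the sets $A'$, $B$ which contains $L$, and let $V$ be the other. We apply Lemma \ref{robust} with $Y=(A+X)\cap\Z$. We have
$$
|U|+|V|+\min\{|U|,|V|\}-9t\ge|A|+2n-11t+2>|A+X|,
$$
so the lemma gives $L+|V|-9t\le|A|+n-1+e$. As $|V|\ge n-t+1$, we obtain $L+1\le|A|+e+10t-1$. Since $A'\subseteq[0,L]$, this proves (i).

Fix a class $\xi$. As $b$ runs over $B\setminus\{l\}$, the classes $\xi-b$ have $n-1$ distinct representatives in $[0,l-1]$. By (i), at most $e+11t-1$ of these lie outside $A$. This proves (ii).

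By (ii), each class not meeting $A+X$ contains the sums of at least $t$ bad pairs. Hence $M(X)\le t$. Lemma \ref{count} now gives $|A|+n-1+e\ge|A|+l-t$, and (iii) follows.
\end{proof}

In the situation of Proposition \ref{structure}, parts (i) and (iii) give $h(A,B)\le e+12t$. Therefore every $t$-stable set $X$ satisfies
\begin{equation}\label{deficit}
e(X)\ge\min\{h(A,B),n\}-12t .
\end{equation}
Using this inequality at all scales, we show that a greedy choice of translates stops quickly.

\begin{Proposition}\label{greedy}
Let $\rho\le\min\{h(A,B),n\}$ and $t\ge1$ be integers. There is $X\subseteq B$ with $|X|\le3+48n/t$, such that either $e(X)\ge\rho$ or $X$ is $t$-stable. In both cases $e(X)\ge\rho-12t$.
\end{Proposition}

\begin{proof}
Start with $X=\{\min B,\max B\}$. As long as $e(X)<\rho$ and $X$ is not $t$-stable, add to $X$ an element of $B$ which increases $e(X)$ as much as possible. Each step gains more than $t^2/n$. Say that it has {\em level} $j\ge0$ if its gain is larger than $4^jt^2/n$ and at most $4^{j+1}t^2/n$.

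Just before the first step of level $j$, the set $X$ is $2^{j+1}t$-stable. By \eqref{deficit}, at that moment $e(X)\ge\rho-24\cdot2^jt$. Every step except the final one ends with $e(X)<\rho$. So, leaving the final step aside, the steps of level $j$ gain less than $24\cdot2^jt$ in total, and there are at most $24n/(2^jt)$ of them. Summing over $j$, we find at most $1+48n/t$ steps in all. The last assertion follows from \eqref{deficit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Apply Proposition \ref{greedy} with $\rho=\min\{h(A,B),n\}$ and $t=\lceil48n/(c-3)\rceil$.
\end{proof}

\section{The general upper bound: proof of Theorem \ref{order} (i)}\label{upper}

\begin{proof}[Proof of Theorem \ref{order} (i)]
Suppose that $h(B)>r$. We must find a small set $X\subseteq B$ with $e(X)>r$. Proposition \ref{greedy} applies with $\rho=r+1$.

First take $t=\lceil\sqrt n\rceil$. We obtain $X$ with $|X|\le3+48\sqrt n$ and $e(X)\ge r+1-12t$. By Theorem \ref{freiman}, $e(B)\ge r+1$. Hence, as long as $e(X)\le r$, adding a suitable element of $B$ increases $e(X)$. At most $12t$ additions are needed, and so
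$$
c(n,r)\le60\sqrt n+15 .
$$

This proves (i) if $q=\sqrt n$. It also covers the case $q<24$, in which $n$ is bounded. So let $q=n-r\ge24$, and apply Proposition \ref{greedy} with $t=\lfloor q/24\rfloor$. The resulting set $X$ has $O(n/q)$ elements. If $e(X)>r$, we are done. Otherwise $X$ is $t$-stable and $e(X)\le n-24t$, so we may normalize as in Proposition \ref{structure}. Then $M(X)\le q$, and every class meets $A+b$ for at least $q-11t\ge q/2$ elements $b$.

By averaging, given any family of classes, some translate $A+b$ meets a proportion at least $q/2n$ of them. After adding
$$
\left\lceil\frac{2n}{q}\log\frac{q^2}{n}\right\rceil
$$
elements to $X$ in this way, we have $M(X)\le q\cdot n/q^2=n/q$. At most $n/q$ further elements give $M(X)=0$. By Lemma \ref{count},
$$
e(X)\ge l+1-n\ge h(B)>r .
$$
Altogether we have used $O\bigl((n/q)\log(2q^2/n)\bigr)$ elements, as required.
\end{proof}

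\section{Doubling below $5/2$: proof of Theorem \ref{bounded}}\label{below}

With boundedly many translates we cannot expect to meet every class. Instead, we shall make $E(X)$ in Lemma \ref{count} compensate for $M(X)$. We find an interval $J$ such that both quantities are governed by the set $J\setminus A$, whatever its size. Counting holes from the two ends is the idea used to find long progressions in sumsets (see \cite{BG}). The use of random translates together with the two extreme ones comes from \cite{BLT1}.

\begin{proof}[Proof of Theorem \ref{bounded}]
If $\eps n<13$, the bound $c(n,r)\le n$ suffices. Otherwise put $t=\lfloor\eps n/13\rfloor$, so that
\begin{equation}\label{room}
t\ge\eps n/26\qquad\text{and}\qquad r+13t\le n/2 .
\end{equation}
Suppose that $h(B)>r$, and take the set $X$ given by Proposition \ref{greedy} with $\rho=r+1$. We may assume that $e(X)\le r$, so $X$ is $t$-stable. Normalize as in Proposition \ref{structure}. By part (iii) and \eqref{room}, we have $l<3n/2$, and consecutive elements of $B$ differ by at most $r+t+1\le n/2$.
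\medskip

\noindent Step 1: the interval $J$.

For $x\in[-1,l]$, define
$$
\lambda(x)=|A\cap[0,x]|+|B\cap[0,x]|-(x+1).
$$
Then $\lambda(-1)=0$, and consecutive values of $\lambda$ differ by at most $1$. Put $\Lambda=\lambda(l)$. By Proposition \ref{structure} (i) and \eqref{room},
$$
\Lambda=n-|[0,l]\setminus A|>n/2+2t .
$$
Let $x_1$ be the least integer with $\lambda(x_1)=\Lambda-t$, and let $x_0$ be the largest integer below $x_1$ with $\lambda(x_0)=t$. Put $J=[x_0,x_1]$. Then $J\subseteq[0,l-1]$ and $|J|>n/2$. For $x\in J$ we have
$$
\lambda(x)\ge t\qquad\text{and}\qquad \Lambda-\lambda(x-1)\ge t .
$$

The pigeonhole principle in $[0,x]$ shows that $x\in A+b$ for at least $\lambda(x)$ elements $b\in B$. In $[x,l]$, it shows that $x+l\in A+b$ for at least
$$
|A\cap[x,l]|+|B\cap[x,l]|-(l-x+1)=\Lambda-\lambda(x-1)
$$
elements $b\in B$. Thus, for $x\in J$, each of $x$ and $x+l$ lies in at least $t$ of the translates $A+b$.
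\medskip

\noindent Step 2: six translates of $J$.

Put $b_0=0$. As long as $b_i<l$, let $b_{i+1}$ be the largest element of $B$ not exceeding $b_i+|J|$. Then $b_{i+1}>b_i$, because consecutive elements of $B$ differ by less than $|J|$. Moreover $b_{i+2}>b_i+|J|$ whenever $b_{i+2}$ is defined. Since $l<3|J|$, the sequence has at most six terms, including $0$ and $l$. The sets $J+b_i$ cover $[x_0,x_1+l]$, and so their union meets every class.

Let $X_1$ be obtained by adding all the $b_i$ to $X$, and put $D=J\setminus A$. A class which does not meet $A+X_1$ must meet some $D+b_i$. Hence
$$
M(X_1)\le6|D| .
$$

\noindent Step 3: compensation.

Let $X_2$ be obtained by adding to $X_1$ a sequence of $\lceil3n/t\rceil$ independent, uniformly distributed elements of $B$. A given set of at least $t$ elements of $B$ is avoided with probability at most $\exp(-3)<1/8$. By Proposition \ref{structure} (ii) and Step 2, the expectation of $M(X_2)$ is at most $6|D|/8$. By Step 1, the expectation of $E(X_2)$ is at least $(1-2/8)|D|$.

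Therefore $E(X_2)\ge M(X_2)$ for some choice of $X_2$. For this choice, Lemma \ref{count} gives
$$
e(X_2)\ge l+1-n\ge h(B)>r .
$$
Finally, $|X_2|\le8+51n/t\le1400/\eps$ by \eqref{room}.
\end{proof}

\section{Constructions: proofs of Theorems \ref{equal} and \ref{order} (ii)}\label{examples}

For a finite non-empty set $T$ of integers, let $\tau(T,v)$ be the least number of translates of $T$ whose union contains $v$ consecutive integers. Sets which cover with a logarithmic loss go back to Newman \cite{N}. We prove the version that we need.

\begin{Lemma}\label{cover}
Let $0<\delta\le1/2$. There is $\gamma>0$ such that, for all integers $1\le k\le v\le m$, some $T\subseteq[0,m-1]$ satisfies
$$
|T|\ge(1-\delta)k\left\lfloor\frac mv\right\rfloor\qquad\text{and}\qquad\tau(T,v)\ge\gamma\,\frac vk\log(2k).
$$
\end{Lemma}

\begin{proof}
We first find $T_0\subseteq[0,k-1]$ with $|T_0|\ge(1-\delta)k$ and $\tau(T_0,k)\ge\gamma_0\log(2k)$, where $\gamma_0>0$ depends only on $\delta$. For bounded $k$ the whole interval will do, so let $k$ be large.

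Form $T_0$ by deleting each element of $[0,k-1]$ independently with probability $\delta/2$. By Markov's inequality, $|T_0|\ge(1-\delta)k$ with probability at least $1/2$. Put
$$
s=\left\lfloor\frac{\log k}{2\log(2/\delta)}\right\rfloor
$$
and fix an $s$-element set $Z\subseteq[1-k,k-1]$. Since $|Z-Z|\le s^2$, we can choose at least $k/s^2$ integers $y\in[0,k-1]$ for which the sets $y-Z$ are pairwise disjoint. The corresponding events $y\notin T_0+Z$ are independent, and each has probability at least $(\delta/2)^s\ge k^{-1/2}$. Hence the probability that $T_0+Z\supseteq[0,k-1]$ for some such $Z$ is at most
$$
(2k)^s\exp(-\sqrt k/s^2)<1/2 .
$$
So some choice of $T_0$ has the required size and satisfies $\tau(T_0,k)>s$.

Now let $T$ be the union of the sets $T_0+jv$ for $0\le j<\lfloor m/v\rfloor$. An interval $I$ of $v$ integers contains at least $v/2k$ disjoint blocks of $k$ consecutive integers. In a translate of $T$, at most two of the copies of $T_0$ meet $I$, and each of them meets at most two blocks. In a covering of $I$, every block meets at least $\tau(T_0,k)$ copies. Therefore
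$$
4\tau(T,v)\ge\frac v{2k}\,\gamma_0\log(2k),
$$
as required.
\end{proof}

In both constructions below we put $l=n+r$. The sumset will lie in a set $S$ of exactly $n+l=2n+r$ elements, containing an interval which can be reached only by translates of $T$.

\begin{proof}[Proof of Theorem \ref{equal}]
Apply Lemma \ref{cover} with
$$
m=\lceil(1+\eps)n/2\rceil,\qquad k=v=\lfloor\eps n/8\rfloor,\qquad\delta=\eps/8 .
$$
We get $m-\eps n/4\le|T|\le m$ and $\tau(T,v)>\kappa\log n$ for a suitable $\kappa>0$. Put $a=2m+n-3-|T|$. For large $n$ we have $a\ge2m+1$. Moreover,
$$
l-a=r+3-2m+|T|>v\qquad\text{and}\qquad 3m-a=m+|T|-n+3>v .
$$
Define
$$
A=\{0\}\cup(m+T)\cup[2m,a]\cup\{l\}.
$$
Then $|A|=n$. Since $A$ contains two consecutive integers, $h(A)=l+1-n=r+1$. We have
$$
A+A\subseteq S=\{0\}\cup(m+T)\cup[2m,a+l]\cup\{2l\},
$$
and $|S|=n+l$.

The interval $I=[a+1,a+v]$ is contained in $S$, is disjoint from $A$, and lies below $3m$. If an element of $I$ is a sum of two elements of $A$, then both are at least $m$, so both are less than $2m$ and belong to $m+T$. Thus $I\subseteq A+X$ implies $I\subseteq m+T+X$, and hence $|X|\ge\tau(T,v)$. If $|X|\le\kappa\log n$, it follows that $|A+X|\le|S|-1=2n-1+r$.
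\end{proof}

\begin{proof}[Proof of Theorem \ref{order} (ii)]
Since $c(n,r)\ge1$, we may assume that $n$ is large. If $n-r>n/100$, then $(n/q)\log(2q^2/n)\le100\log(2n)$, and the result follows from Theorem \ref{equal}.

So suppose that $n-r\le n/100$, and put
$$
m=r+2,\qquad v=\lceil q\rceil,\qquad k=\lceil8v^2/n\rceil,\qquad\delta=1/2 .
$$
Here $v\le n/50$, $k\le9v^2/n\le v$ and $\lfloor m/v\rfloor\ge n/2v$. Lemma \ref{cover} gives $T\subseteq[0,m-1]$ with $|T|\ge2v$ and
$$
\tau(T,v)\ge\frac{\gamma}{18}\cdot\frac nq\log\frac{2q^2}{n}.
$$
Put $a=m+n-1-|T|$, so that $a\ge m$, and define
$$
A=T\cup[m,a],\qquad B=\{0\}\cup[m,l].
$$
Then $|A|=|B|=n$ and $h(B)=r+1$. Also $A+B\subseteq S=T\cup[m,a+l]$, and $|S|=n+l$.

Since $2m-a=|T|-(n-r)+3>v$, the interval $I=[a+1,a+v]\subseteq S$ lies below $2m$. It is disjoint from $A$. So if $y\in I$ belongs to $A+b$ with $b\in B$, then $b\ge m$ and $y-b\in T$. Consequently every $X\subseteq B$ with $|X|<\tau(T,v)$ satisfies $|A+X|\le|S|-1$, that is, $e(X)\le r$. Hence $c(n,r)\ge\tau(T,v)$, which completes the proof.
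\end{proof}

\end{document}
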